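# Exact counting of robust Weyl points in a 1D N-well superlattice with transverse spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A triple-well superlattice with transverse spin-orbit coupling (SOC) has one Weyl point in each of its two gaps, whatever the laser intensities and detunings. Here we solve the counting problem for any number $N$ of wells and any Raman momenta in general position. The net Weyl charge of every gap obeys a closed formula, which for odd $N$ involves only the laser geometry. The number of band touchings is at most $N(N^2-1)/12$ for odd $N$. For even $N$ it is at most $N(N^2-4)/12$, away from an explicit resonance. Both numbers are reached in every geometry. If the Raman momenta form a convex polygon, gap $j<N/2$ has net charge of magnitude $j$ and generically holds between $j$ and $j^2$ Weyl points. The two lowest bands then always touch at exactly one point.

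## Introduction

Weyl points are conical band touchings that act as sources of quantized Berry flux [1]. In a static crystal their charges cancel over the Brillouin zone [2]. With ultracold atoms, an ideal Weyl band has been realized in an optical Raman lattice [3], and periodic driving has been proposed as a way to obtain a net chirality [4]. Luo and Zhang [5] found a static alternative: a triple-well superlattice along $z$ with free transverse motion. Berry flux can escape to infinite transverse momentum, and each gap contains a single Weyl point.

Their solution is special to three bands, where the degeneracy condition is linear in momentum. For more bands, the closest results concern symmetric configurations or general matrix families. Campbell, Juzeliūnas and Spielman [6] studied the same matrix for $N$ cyclically coupled internal states, and found Dirac points for equal couplings and momenta on a regular polygon. That configuration is Harper's model, whose Chern numbers [7] and gap closings [8] are known. For general families, Chern numbers bound the number of Weyl points from below [9], and counting complex solutions bounds it from above [10,11]. The complex count for a generic real symmetric $N\times N$ family, linear in two parameters, is $N(N^2-1)/6$ [11]. These works do not determine how many Weyl points an $N$-well lattice has, or which gaps contain them.

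In this paper we answer both questions with sharp bounds valid at arbitrary tunnelings and detunings. Our main results are:

*i*) All touchings lie in the planes $k_z=0,\pi$. Each plane holds at most $N(N^2-1)/24$ of them, a quarter of the general count. We obtain the exact maximum for every $N$ and every geometry (Theorem 1).

*ii*) The net charge of each gap is a finite sum over pairs of Raman momenta (Theorem 2). For odd $N$ it does not depend on intensities, phases or detunings, and it can be as large as $(N-1)/2$ in the lowest gap.

*iii*) For a convex polygon of momenta, gap $j<N/2$ holds at most $j^2$ touchings and has net charge $\pm j$ (Theorem 3). The existence and uniqueness result of Ref. [5] is the case $N=3$.

*iv*) The charge formula remains valid when longer-range tunnelings are included.

## The model

We use the tight-binding model of Ref. [5] with $N\ge3$ wells per unit cell. Well $s$ is addressed by a Raman beam with transverse wave vector $\mathbf K_s$. With $\hbar=m=1$,

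$$
H_{\mathbf k}=\sum_{s=1}^N\Big[\frac{(\mathbf k_\perp-\mathbf K_s)^2}{2}+\delta_s\Big]|s\rangle\langle s|-\Big[\sum_{s=1}^{N-1}J_s|s\rangle\langle s+1|+J_Ne^{ik_z}|N\rangle\langle 1|+\text{h.c.}\Big].\tag{1}
$$

The phases of the $J_s$ can be gauged into a shift of $k_z$. The term $\mathbf k_\perp^2/2$ affects neither the touchings nor the eigenvectors, so we drop it, and we absorb $\mathbf K_s^2/2$ into $\delta_s$. Extending all parameters periodically, the eigenvalue equation becomes

$$
J_{s-1}\psi_{s-1}+J_s\psi_{s+1}=x_s\psi_s,\qquad x_s=\delta_s-\mathbf k_\perp\cdot\mathbf K_s-E,\tag{2}
$$

with $\psi_{s+N}=e^{ik_z}\psi_s$. Write $[abc]=(\mathbf K_b-\mathbf K_a)\times(\mathbf K_c-\mathbf K_a)$. We call the lattice *admissible* if:

1. All $J_s>0$.
2. No three of $\mathbf K_1,\dots,\mathbf K_N$ are collinear.
3. For even $N$ only, $\rho_a\neq1$ for all $a$, where

$$
\rho_a=\frac{\Gamma_{a,a+N/2}}{\Gamma_{a+N/2,a+N}},\qquad \Gamma_{ab}=\frac{J_a\cdots J_{b-1}}{\prod_{a<r<b}|[abr]|}.\tag{3}
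$$

The first two conditions are those of Ref. [5]. The third excludes a resonance between the left and right tunneling paths to a well half a cell away. It cannot be dropped: for $\mathbf K_s=(\cos\frac{\pi s}2,\sin\frac{\pi s}2)$, equal $J_s$ and $\delta_s=0$, the whole line $k_y=k_z=0$ is degenerate at $E=0$.

Let $d_{ab}$ be the signed displacement from well $a$ to the nearest copy of well $b$. That is, $d_{ab}\equiv b-a \pmod N$ and $|d_{ab}|\le N/2$. In a tie, take $d_{ab}=N/2$ if $\rho_a>1$ and $-N/2$ otherwise. Then $d_{ba}=-d_{ab}$.

*Gap $j$* lies between bands $j$ and $j+1$. A *node* is a touching of these bands. It is a *Weyl point* if the splitting is linear in all three directions.

## Number of Weyl points and their trajectories

Define

$$
T_N=\begin{cases}N(N^2-1)/24,&N\text{ odd},\\ N(N^2-4)/24,&N\text{ even}.\end{cases}\tag{4}
$$

**Theorem 1.** *In an admissible lattice every node is twofold, and the nodes of gap $j$ lie in the plane $e^{ik_z}=(-1)^j$. Each of the two planes contains at most $T_N$ nodes. For almost all detunings, all nodes are Weyl points. For every choice of the $\mathbf K_s$ with no three collinear, there is an open set of tunnelings and detunings with exactly $T_N$ Weyl points in each plane.*

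The proof is in Appendices A–C. The mechanism is visible at weak tunneling, where any three bare levels meet at one transverse momentum. Near that point the three wells form an effective triple-well lattice. Its two Weyl points stay nearby when the three shortest tunneling paths between these wells together span a whole unit cell. There are exactly $T_N$ such triples.

At stronger tunneling, Weyl points can annihilate in pairs and become complex solutions of the degeneracy condition. No solution can enter from or leave to infinity while the lattice stays admissible, so the weak-tunneling count is the maximum. Nonreal solutions come in conjugate pairs. Since $T_N$ is odd for $N\equiv\pm3\pmod 8$, each plane then contains a node in every admissible lattice.

## Berry flux and surface arcs

The charge of a node in gap $j$ is the Chern number of the lowest $j$ bands on a small sphere around it, with Berry connection $i\langle u|\nabla_{\mathbf k}u\rangle$. Let $Q_j$ be the total charge in gap $j$. On a cylinder enclosing all nodes, band $n$ has Chern number $\mathcal C_n=Q_n-Q_{n-1}$, where $Q_0=Q_N=0$.

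Let $n_{ab}$ be the number of momenta strictly to the right of the directed line from $\mathbf K_a$ to $\mathbf K_b$.

**Theorem 2.** *In an admissible lattice,*

$$
Q_j=\frac1N\sum_{(a,b):\ n_{ab}=j-1}d_{ab},\tag{5}
$$

*where the sum runs over ordered pairs of distinct wells in one cell.*

The proof is in Appendix D. Equation (5) describes a Thouless pump [12]. As $\mathbf k_\perp$ goes around a large circle, each pair in the sum transfers one atom from well $a$ to the nearest copy of well $b$. By bulk-edge correspondence [13], surface states cross gap $j$ a net $|Q_j|$ times on every such circle, so their arcs extend to infinite momentum.

The formula gives $Q_{N-j}=-Q_j$. For the clockwise triangle used in Ref. [5], it gives $\mathcal C=[-1,2,-1]$, in agreement with that work.

For odd $N$ it also gives two sharp bounds:

$$
|Q_1|\le\frac{N-1}2,\qquad \sum_j|Q_j|\le\frac{N^2-1}4 .\tag{6}
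$$

The first holds because only the edges of the convex hull contribute to $Q_1$. It is reached when all momenta lie on the hull and the well index advances by $(N-1)/2$ along each edge. For example, five momenta ordered as a pentagram give $Q=(2,-1,1,-2)$. The second bound holds because each ordered pair contributes to one gap and $\sum|d_{ab}|=N(N^2-1)/4$. It is reached by convex polygons.

## Convex laser configurations

**Theorem 3.** *Suppose the lattice is admissible and $\mathbf K_1,\dots,\mathbf K_N$ are the vertices of a convex polygon in counterclockwise order. Let $j\ne N/2$ and $t=\min(j,N-j)$.*

*(a) $Q_j=t$ for $j<N/2$, and $Q_j=-t$ for $j>N/2$.*

*(b) Gap $j$ contains at most $t^2$ nodes. If they are all Weyl points, their number lies between $t$ and $t^2$.*

*(c) The lowest and the highest gap each contain exactly one node, and it is always a Weyl point.*

*(d) For every convex polygon, some tunnelings and detunings give $t^2$ Weyl points in all these gaps at once. For odd $N$, a regular polygon with equal tunnelings and one slightly detuned well gives exactly $t$ Weyl points in every gap.*

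The proof is in Appendix E. Its key step assigns a gap index to *complex* solutions of the degeneracy condition, which convexity makes possible. The number of complex solutions is then conserved in each gap separately.

| $N$ | Net charges $Q_j$ | Fewest Weyl points (generic detunings) | Most Weyl points |
|---|---|---|---|
| 3 | $1,-1$ | 2 | 2 |
| 5 | $1,2,-2,-1$ | 6 | 10 |
| 7 | $1,2,3,-3,-2,-1$ | 12 | 28 |

For the regular polygon with equal tunnelings and no detuning, the $Q_j$ are the integers of Ref. [7]. In that case each gap has a single node carrying its whole charge, and $t^2$ bounds its splitting under small perturbations, as in Ref. [10]. Theorem 3 shows that this bound holds over all of momentum space, for arbitrary admissible parameters and any convex polygon.

## Implementation and detection

The setup of Ref. [5] extends to $N$ wells with $N$ Raman beams. The differences between well energies should all be distinct, with beam frequency differences chosen to match them. Each bond is then driven resonantly by one pair of beams. For odd $N$ no intensities need to be balanced, and the beam directions need only avoid collinear triples.

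Real Wannier functions also give weak tunneling beyond nearest neighbors. At large $\mathbf k_\perp$ these terms can exceed the virtual processes contained in Eq. (1). Appendix F shows that for odd $N$ they leave Eq. (5) unchanged, provided the shortest hop between each pair of wells dominates the longer hops between their copies.

The nodes can be located by the momentum-resolved spectroscopy proposed in Ref. [5], which needs to scan only the planes $k_z=0,\pi$. The net charge can be read from the displacement along $z$ of atoms filling the lowest $j$ bands, when their transverse momentum is carried adiabatically around all nodes of gap $j$.

## Conclusion

We have determined the net Weyl charge of every gap and the maximum number of Weyl points for an $N$-well superlattice with transverse SOC. For convex laser configurations we have also bounded the number in each gap.

The bounds on the number apply to the nearest-neighbor model, and sharpness of the lower bound is proved only for odd $N$. As in Ref. [5], the transverse kinetic energy makes the bands overlap, so the system is not a semimetal. Sharp bounds for individual gaps in nonconvex geometries remain open.

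## Appendix

### A. Degeneracy condition and chirality

Equation (2) has a two-dimensional solution space, so nodes are exactly twofold. For independent solutions $u,v$, the Wronskian $W=J_s(u_sv_{s+1}-v_su_{s+1})$ is a nonzero constant. At a node it is multiplied by $e^{2ik_z}$ over one cell. Hence $\zeta=e^{ik_z}=\pm1$. These facts are standard for periodic Jacobi matrices [14].

Fix $\zeta$ and let $B=H-E$, a symmetric matrix. Call $X=(E,k_x,k_y)\in\mathbb C^3$ a *root* if $B$ has a two-dimensional kernel. Equivalently, all solutions of Eq. (2) obey $\psi_{s+N}=\zeta\psi_s$. Nodes are the real roots.

**Arc identity.** For $a<b<a+N$, put $J_{ab}=J_a\cdots J_{b-1}$. Let $P_{ab}$ be the determinant of the tridiagonal block on the sites strictly between $a$ and $b$, with $P_{a,a+1}=1$. It equals $\prod_{a<r<b}x_r$ plus terms of lower degree, each containing some $J_s^2$.

For $W=1$, the quantity $G_{ab}=u_av_b-v_au_b$ solves Eq. (2) in $b$, with $G_{aa}=0$ and $G_{a,a+1}=1/J_a$. Therefore $G_{ab}=P_{ab}/J_{ab}$. At a root $G_{b,a+N}=-\zeta G_{ab}$, so

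$$
P_{b,a+N}=-\zeta\,\frac{J_{b,a+N}}{J_{ab}}\,P_{ab}.\tag{A1}
$$

For equal tunnelings this is the glide symmetry of frieze patterns [15].

**Winding index.** The current $I_s=J_s\,\mathrm{Im}(\bar\psi_s\psi_{s+1})$ of a solution satisfies

$$
I_s-I_{s-1}=|\psi_s|^2\,\mathrm{Im}\,x_s.\tag{A2}
$$

Suppose that at a root some solution has all $I_s>0$. Then each angle $\arg(\psi_{s+1}/\psi_s)$ lies in $(0,\pi)$. The sum of these angles over a cell is $\pi\nu$, where $\nu$ is an integer with $(-1)^\nu=\zeta$.

At a node of gap $j$ the current is constant, so we may take $\psi_0=1$ and $\mathrm{Im}\,\psi_1>0$. Then $\mathrm{Im}\,\psi$ vanishes at $s=0,N$ and changes sign $\nu-1$ times in between. It is an eigenvector of the open chain $1,\dots,N-1$. By Cauchy interlacing, $E$ is the $j$th eigenvalue of that chain. Sturm's oscillation theorem [14] then gives $j-1$ sign changes. Thus $\nu=j$ and $\zeta=(-1)^j$.

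**Multiplicity.** Equation (A1) with $(a,b)=(0,1)$ shows that $P_{1N}\ne0$ at a root. We can therefore eliminate sites $2,\dots,N-1$ by a Schur complement. This leaves a holomorphic symmetric $2\times2$ matrix $S(X)$, and nearby roots solve the three equations $S=0$ in three unknowns.

Let $\mu$ be the multiplicity of an isolated root of this system. It does not depend on which $2\times2$ Schur complement is used, because the entries of $S$ generate the same local ideal as the minors of $B$ of size $N-1$.

Up to a change of basis, $dS$ is the restriction of $dB$ to the kernel. Hence $\mu=1$ exactly when

$$
D=\det\sum_{s=1}^N(1,K_{s,x},K_{s,y})^T(u_s^2,\,u_sv_s,\,v_s^2)\neq0 .
$$

A change of kernel basis with determinant $g$ multiplies $W$ by $g$ and $D$ by $g^3$. For $W=1$, the Cauchy–Binet formula gives $D=\sum[abc]\,G_{ab}G_{bc}G_{ac}$. Using $G_{ac}=-\zeta G_{c,a+N}$, we obtain

$$
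J_1\cdots J_N\,D=-\zeta\sum_{1\le a<b<c\le N}[abc]\,P_{ab}P_{bc}P_{c,a+N}.\tag{A3}
$$

**Chirality.** At a node, take $u,v$ real and orthonormal over a cell, with $W>0$. To first order in the momentum shift $\mathbf q$, the traceless effective Hamiltonian is

$$
-(\mathbf q_\perp\cdot\boldsymbol\alpha)\,\sigma_x+Wq_z\,\sigma_y-(\mathbf q_\perp\cdot\boldsymbol\beta)\,\sigma_z ,
$$

where $\boldsymbol\alpha=\sum_s\mathbf K_su_sv_s$ and $\boldsymbol\beta=\frac12\sum_s\mathbf K_s(u_s^2-v_s^2)$. Its velocity determinant is $W\,\boldsymbol\beta\times\boldsymbol\alpha=WD/2$. A node is therefore a Weyl point exactly when $\mu=1$, and its charge is then the sign of Eq. (A3).

**Generic detunings.** The derivative of $S$ with respect to $\delta_s$ is represented by $(u_s^2,u_sv_s,v_s^2)$. Three consecutive such vectors have determinant $G_{s-1,s}G_{s,s+1}G_{s-1,s+1}$, a nonzero multiple of $x_s$. They therefore span unless all $x_s$ vanish.

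For $N=3$, Eq. (A1) excludes that case. For $N\ge4$, it confines $\delta$ to a three-dimensional subspace, which has measure zero. By Sard's theorem, all nodes have $\mu=1$ for almost every $\delta$.

### B. Conservation of roots and charge

Call the arc from $a$ to $b$, with $a<b<a+N$, *short* if $d_{ab}=b-a$, and *long* otherwise. Each pair of wells has one arc of each kind.

Choose positive bond weights $w_s$ so that every short arc weighs less than the complementary long arc. For odd $N$, take $w_s=1$. For even $N$, take $w_s$ close to 1, so that only the half-cell arcs need attention. Their weight differences are

$$
\Lambda_a=\sum_{s=a}^{a+N/2-1}(w_s-w_{s+N/2}),\qquad a=1,\dots,N/2 .
$$

These linear forms vanish at $w_s=1$. They are independent, because $\Lambda_a-\Lambda_{a+1}=2(w_a-w_{a+N/2})$ and $\Lambda_{N/2+1}=-\Lambda_1$. They can thus be given any required signs.

Now deform the tunnelings as

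$$
J_s(\lambda)=J_s\lambda^{w_s},\qquad 0<\lambda\le1.\tag{B1}
$$

As $\lambda$ decreases, each $\rho_a$ moves away from 1. The lattice therefore stays admissible with the same $d_{ab}$. For every pair of wells, Eq. (A1) reads

$$
P_{\rm long}=-\zeta\,\epsilon\,P_{\rm short},\qquad \epsilon=J_{\rm long}/J_{\rm short},\tag{B2}
$$

and $\epsilon\to0$ as $\lambda\to0$.

**Lemma.** *The complex roots are uniformly bounded on compact sets of admissible parameters, and along the whole path (B1).*

*Proof.* Otherwise there is a sequence of roots with $|X|\to\infty$, along which $X/|X|$ and the parameters converge. We allow the limit $\lambda=0$. Let $\xi_s=\lim x_s/|X|$. This is a nonzero complex affine function of $\mathbf K_s$, so at most two $\xi_s$ vanish.

Choose a pair $a,b$ containing all wells with $\xi_s=0$, and choose it adjacent if there are fewer than two. Divide Eq. (B2) by $|X|^{\deg P_{\rm long}}$ and take the limit.

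If the long arc has more interior sites than the short one, we get $\prod_{\rm long}\xi_r=0$, which is false.

Otherwise both arcs have length $N/2$ and $\xi_a=\xi_b=0$. Then $\xi_r=\kappa[abr]$ for some $\kappa\ne0$, so

$$
\prod_{\rm long}|[abr]|=\epsilon\prod_{\rm short}|[abr]|.
$$

For $\lambda>0$ this says $\rho_a=1$, which is excluded. For $\lambda=0$ the right side vanishes and the left does not. ∎

The roots form a bounded algebraic subset of $\mathbb C^3$, so there are finitely many. When three holomorphic equations in three unknowns are slightly perturbed, an isolated zero splits into zeros of the same total multiplicity [16]. Together with the lemma, this shows that $\sum\mu$ is constant along admissible paths.

The charge $Q_j$ is also constant. It equals the Chern number of the lowest $j$ bands on a fixed large cylinder, where the gap stays open along any compact admissible path.

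We may therefore compute both quantities as follows. First move $\delta$ so that no four $x_s$ vanish at the same $X$. Then take $\lambda$ small.

### C. Weak tunneling and proof of Theorem 1

For $1\le a<b<c\le N$, let $X_{abc}$ be the unique point where $x_a=x_b=x_c=0$. It is real. Let $\ell_{abc}$ be the number of other $x_r$ that are negative there.

Call the triple *central* if the arcs $(a,b)$, $(b,c)$ and $(c,a+N)$ are all short. At most one of them can be long, since a long arc carries more than half the total weight. Hence

$$
d_{ab}+d_{bc}+d_{ca}=\begin{cases}N,&\text{central},\\0,&\text{otherwise}.\end{cases}\tag{C1}
$$

**All roots approach central points.** The roots stay bounded as $\lambda\to0$. At any limit point, Eq. (B2) requires a vanishing $x_r$ in the interior of every long arc. At most three $x_r$ vanish. Two or fewer are not enough, since we could choose them as endpoints of the arc. So exactly three vanish, each on the long arc between the other two. The limit is therefore $X_{abc}$ for a central triple.

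**Each central point attracts one root for each $\zeta$.** Near $X_{abc}$, eliminate all sites except $a,b,c$. The resulting symmetric $3\times3$ matrix has diagonal entries $x_a+o(1)$, $x_b+o(1)$ and $x_c+o(1)$. Its off-diagonal entries are

$$
-\frac{J_{ab}}{P_{ab}},\qquad-\frac{J_{bc}}{P_{bc}},\qquad-\zeta\,\frac{J_{c,a+N}}{P_{c,a+N}} .
$$

A root occurs exactly when this matrix has rank one. This means that each diagonal entry equals the product of the two off-diagonal entries in its row, divided by the third. Each such quotient is of order $J_{\rm long}/J_{\rm short}$ and tends to zero.

The conditions thus take the form $(x_a,x_b,x_c)=f_\lambda(x_a,x_b,x_c)$. Here $f_\lambda$ is holomorphic, is real for real arguments, and tends uniformly to zero on a fixed complex ball. By Cauchy's estimates it is a contraction on a smaller ball. There is exactly one root there, and it is real.

**Gap and charge.** At this root, the sum in Eq. (A3) tends to

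$$
[abc]\prod_{r\ne a,b,c}x_r\neq0,
$$

because every other term contains a vanishing factor. So the root is a Weyl point, with charge $-\zeta(-1)^\ell\,\mathrm{sgn}[abc]$, where $\ell=\ell_{abc}$.

The limit of $B$ has $\ell$ negative and $N-3-\ell$ positive eigenvalues. The root therefore lies in gap $\ell+1$ or $\ell+2$, and $\zeta=(-1)^j$ decides which. Each central triple thus contributes two Weyl points:

$$
\text{charge }\ \mathrm{sgn}[abc]\ \text{ in gap }\ell+1,\qquad\text{charge }-\mathrm{sgn}[abc]\ \text{ in gap }\ell+2.\tag{C2}
$$

**Counting.** Draw an arrow $a\to b$ when $d_{ab}>0$. The central triples are the directed 3-cycles of this tournament. Every other triple has exactly one vertex pointing to both others. If $o_s$ is the out-degree of $s$, the number of 3-cycles is therefore [17]

$$
\binom N3-\sum_s\binom{o_s}2 .
$$

For odd $N$, every $o_s$ equals $(N-1)/2$. For even $N$, half equal $N/2$ and half equal $N/2-1$. In both cases the result is $T_N$.

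By Appendix B, every admissible lattice has $\sum\mu=T_N$ in each plane. At small $\lambda$ all roots are real and simple, and this persists under small changes of the parameters. Together with Appendix A, this proves Theorem 1. ∎

### D. Proof of Theorem 2

Put $f_j(\ell)=\mathbb 1_{\ell=j-1}-\mathbb 1_{\ell=j-2}$. Equations (C1) and (C2) give

$$
NQ_j=\sum_{a<b<c}(d_{ab}+d_{bc}+d_{ca})\,\mathrm{sgn}[abc]\,f_j(\ell_{abc})
=\sum_{a<b}d_{ab}\sum_{c\ne a,b}\mathrm{sgn}[abc]\,f_j(\ell_{abc}),
$$

where $\ell_{abc}$ is symmetric in its indices. We evaluate the inner sum by moving along a line, an argument familiar from the counting of $j$-facets in discrete geometry [18].

The real line $x_a=x_b=0$ can be parametrized so that $x_c(\tau)=x_c(0)+\tau[abc]$ for all $c$. Let $n(\tau)$ be the number of negative $x_c$. Then $n(+\infty)=n_{ab}$ and $n(-\infty)=n_{ba}$.

The $x_c$ cross zero one at a time. If $[abc]>0$, the crossing of $x_c$ takes $n$ from $\ell_{abc}+1$ to $\ell_{abc}$. If $[abc]<0$, it does the reverse. In either case $\mathbb 1_{n=j-1}$ changes by $\mathrm{sgn}[abc]\,f_j(\ell_{abc})$.

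The inner sum therefore telescopes to $\mathbb 1_{n_{ab}=j-1}-\mathbb 1_{n_{ba}=j-1}$. Since $d_{ba}=-d_{ab}$, Eq. (5) follows. ∎

### E. Proof of Theorem 3

For a counterclockwise convex polygon, $n_{a,a+j}=j-1$. Equation (5) then gives part (a). It also gives $Q_{N/2}=0$ for even $N$.

**Every complex root has a gap index.** At a root, $\mathrm{Im}\,x_s$ is a real affine function of $\mathbf K_s$. By convexity, the wells where it is positive are consecutive around the cell. Label them $1,\dots,p$, allowing $p=0$ or $N$.

For any solution, the current is periodic. By Eq. (A2), it is nondecreasing from $s=0$ to $p$ and nonincreasing from $p$ to $N$. Its minimum is therefore $I_0$.

Hence the solutions with all $I_s>0$ are exactly those with $\mathrm{Im}(\bar\psi_0\psi_1)>0$. This set is nonempty and connected, so all its members have the same winding index $\nu$. We assign this index to the root.

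Positivity of the currents is an open condition. Thus $\nu$ is unchanged at nearby roots of nearby lattices. By Appendix B, the total multiplicity $M_j$ of the roots with $\nu=j$ is constant along admissible paths with fixed $\mathbf K_s$. By Appendix A, the real roots with $\nu=j$ are precisely the nodes of gap $j$.

**Evaluation of $M_j$.** Take the weak-tunneling limit, and let $h_\ell$ be the number of central triples with $\ell_{abc}=\ell$. All $[abc]$ with $a<b<c$ are positive, so Eq. (C2) gives

$$
Q_j=h_{j-1}-h_{j-2},\qquad M_j=h_{j-1}+h_{j-2},\qquad h_{-1}=0 .
$$

Thus $h_{j-1}=Q_1+\dots+Q_j$. By part (a), the numbers $h_{j-1}$ and $h_{j-2}$ are $t(t+1)/2$ and $t(t-1)/2$ in some order. Hence $M_j=t^2$.

This gives the upper bound in (b) and the first claim of (d). The lower bound in (b) follows from $|Q_j|=t$. For $t=1$, a node exists because $Q_j\ne0$. It is unique and has $\mu=1$ because $M_j=1$, which proves (c).

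**Sharpness of the lower bound.** Let $N$ be odd, $J_s=1$ and $\mathbf K_s=(\cos\frac{2\pi s}N,\sin\frac{2\pi s}N)$. Take $\delta_N=\eta$, with all other detunings zero. It suffices to treat $j<N/2$ for both signs of $\eta$. Indeed, multiplying $\psi_s$ by $(-1)^s$ and reversing $E$, $\mathbf k_\perp$ and $\eta$ exchanges gaps $j$ and $N-j$.

At $\mathbf k_\perp=0$ and $\eta=0$, the eigenstates are plane waves $e^{i\pi ps/N}$. The pair $p=\pm j$ forms a node of gap $j$. Put $k_\pm=k_x\pm ik_y$. The SOC term proportional to $k_-$ raises $p$ by 2, and the term proportional to $k_+$ lowers it by 2, modulo $2N$.

Take the Schur complement onto $p=\pm j$. Its diagonal entries are equal, since $B$ is symmetric, and their vanishing determines $E$ analytically.

The unique shortest path from $-j$ to $j$ consists of $j$ raising steps, through states not degenerate with the pair. The off-diagonal entries are therefore

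$$
\gamma\,k_\mp^{\,j}+\frac\eta N+O\big(|\mathbf k_\perp|^{j+1}+|\eta||\mathbf k_\perp|+\eta^2\big),\tag{E1}
$$

where $\gamma$ is real and nonzero.

At $\eta=0$ the leading forms $k_-^j$ and $k_+^j$ have no common factor, so this root has multiplicity $j^2$. It exhausts $M_j$. There are thus no other nodes in gap $j$, which recovers the corresponding case of Ref. [8]. By conservation of multiplicity, for small $\eta$ all nodes of gap $j$ lie near the origin.

For real momenta the two entries (E1) are complex conjugates, and their zeros obey $|\mathbf k_\perp|=O(|\eta|^{1/j})$. Set $k_+=|\eta|^{1/j}y$ and divide by $|\eta|$. As $\eta\to0$ with fixed sign, the second entry converges, with its first derivatives and uniformly on compact sets, to

$$
\gamma y^j+\mathrm{sgn}(\eta)/N .
$$

This function has exactly $j$ zeros, all nondegenerate. Gap $j$ therefore contains exactly $j$ Weyl points for small $\eta\ne0$. ∎

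### F. Longer-range tunneling

Replace the tunneling part of Eq. (1) by any smooth periodic Hermitian matrix $V(k_z)$ whose off-diagonal entries never vanish. Let $m_{ab}$ be the winding number of $V_{ab}(k_z)$. We show that Eq. (5) gives the Chern number of the lowest $j$ bands on a large cylinder, with

$$
d_{ab}=b-a+Nm_{ab},\qquad 1\le a,b\le N .
$$

For odd $N$, this is the previous $d_{ab}$ whenever the shortest hop from $a$ to a copy of $b$ exceeds the sum of the moduli of the other such hops.

Put $\mathbf k_\perp=R\,\hat{\mathbf n}(\phi)$. To leading order in $R$, the levels are $-R\,\hat{\mathbf n}\cdot\mathbf K_s$. Levels $j$ and $j+1$ cross only when $\hat{\mathbf n}$ is the right-hand normal of a line $a\to b$ with $n_{ab}=j-1$. As $\phi$ increases through this angle, well $b$ replaces well $a$ among the lowest $j$.

Outside small fixed windows around these angles, the gap is of order $R$. Inside a window, levels $a$ and $b$ are separated from all others by order $R$. Their effective coupling is $V_{ab}(k_z)+O(1/R)$, which is nonzero for large $R$.

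We can therefore switch off the detunings and all of $V$ without closing the gap, keeping only $V_{ab}$ and $V_{ba}$ in the interior of each window. The only nonconstant occupied state in that window is then

$$
\cos\tfrac\theta2\,|a\rangle-e^{-i\arg V_{ab}}\sin\tfrac\theta2\,|b\rangle,
$$

where $\theta$ runs from $0$ to $\pi$. Its outward Berry flux is $2\pi m_{ab}$.

The Chern number is thus $\sum m_{ab}$, summed over the windows. The set of lowest wells returns to itself after a full turn, so $\sum(b-a)=0$. Hence $\sum m_{ab}=N^{-1}\sum d_{ab}$. ∎

## References

[1] N. P. Armitage, E. J. Mele, and A. Vishwanath, Rev. Mod. Phys. **90**, 015001 (2018).

[2] H. B. Nielsen and M. Ninomiya, Nucl. Phys. B **185**, 20 (1981).

[3] Z.-Y. Wang *et al.*, Science **372**, 271 (2021).

[4] X.-D. Lin, J. Zhang, and L. Zhang, arXiv:2602.11935.

[5] X.-W. Luo and C. Zhang, Phys. Rev. A **102**, 033339 (2020); arXiv:1906.06820.

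[6] D. L. Campbell, G. Juzeliūnas, and I. B. Spielman, Phys. Rev. A **84**, 025602 (2011).

[7] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[8] P. van Mouche, Commun. Math. Phys. **122**, 23 (1989); M.-D. Choi, G. A. Elliott, and N. Yui, Invent. Math. **99**, 225 (1990).

[9] P. Bruno, Phys. Rev. Lett. **96**, 117208 (2006).

[10] G. Pintér, G. Frank, D. Varjas, and A. Pályi, arXiv:2202.05825.

[11] G. Frank, A. Pályi, G. Pintér, and D. Varjas, arXiv:2507.17485.

[12] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[13] Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993).

[14] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000).

[15] S. Morier-Genoud, Bull. London Math. Soc. **47**, 895 (2015).

[16] P. Griffiths and J. Harris, *Principles of Algebraic Geometry* (Wiley, 1978), Chap. 5.

[17] M. G. Kendall and B. Babington Smith, Biometrika **31**, 324 (1940).

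[18] E. Welzl, Discrete Comput. Geom. **25**, 351 (2001).
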